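\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\FP}{\mathcal{FP}}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\cov}{\mathrm{Cov}}

\title[Integer flows of signed graphs and gated orientations]
{Lattice of Integer Flows of a Signed Graph and Poset of Strongly Connected Gated Orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the face poset of the Voronoi cell of the lattice of integer flows of any signed graph with any edge lengths, that is, of any tropical Prym variety. It is a poset of strongly connected orientations in which certain cuts, as well as edges, may be oriented. For ordinary graphs this is a theorem of Amini, previously extended to regular matroids. We also characterize the sublattices of $\Z^E$ which admit such a description, and we obtain the minimal toroidal resolution of the Prym map to the second Voronoi compactification in every genus.
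\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Lattice of integer flows of a signed graph}
Let $G=(V,E)$ be a finite connected graph, in which loops and parallel edges are allowed. Give a sign to each of the two ends of every edge, and use these signs to define $\partial:\R^E\to\R^V$ by
\[
\partial e=\pm(u)\pm(v)\qquad\text{for an edge $e$ with ends $u$ and $v$.}
\]
An edge is \emph{positive} if its two signs differ and \emph{negative} otherwise. This makes $G$ a \emph{signed graph}~\cite{Zas}. The vectors $\pm e\in\Z^E$ are the two \emph{arcs} of $e$, and $\E$ is the set of all arcs. For an arc $a$ we write $\bar a=-a$ and $x_a=x\cdot a$, where the dot is the standard scalar product. The indicator vector of a set $A$ is $\one_A$, and $x(A)=x\cdot\one_A$.

We also fix a set of vertices, possibly empty, which we call \emph{dilated}. An \emph{integer flow} is a vector $\lambda\in\Z^E$ such that $\partial\lambda$ is even at the dilated vertices and zero at the other vertices. We denote by $\Lambda$ the lattice of integer flows and by $H\subseteq\R^E$ its span.

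If all edges are positive and no vertex is dilated, then $G$ is an ordinary graph and $\Lambda=H_1(G,\Z)$ is the lattice studied in~\cite{BHN}. More generally, the integer kernel of any integer matrix whose columns have $L^1$-norm at most two is a direct sum of lattices of flows. (A column of norm one becomes an edge to an added dilated vertex.) The lattices of flows are also exactly the lattices of the continuous tropical Prym varieties of double covers of graphs; see~\cite{RZ1,RZ2} and Section~\ref{sec:prym}.

\subsection{Voronoi diagram of $\Lambda$}
A vector of \emph{lengths} $\ell\in\R_{>0}^E$ defines the inner product $\langle x,y\rangle=\sum_e\ell_ex_ey_e$ and the quadratic form $q(x)=\langle x,x\rangle$ on $H$. The Voronoi cell of $\lambda\in\Lambda$ is the polytope
\[
V_\lambda=\{\,y\in H\mid q(y-\lambda)\le q(y-\mu)\ \text{ for all }\mu\in\Lambda\,\}.
\]
Let $O$ be the origin, and let $\FP_\ell$ be the set of non-empty faces of $V_O$, ordered by inclusion. For a face $F$ we put $X(F)=\{\lambda\in\Lambda\mid F\subseteq V_\lambda\}$. This is the vertex set of the Delaunay cell dual to $F$.

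\subsection{Poset of strongly connected gated orientations}
A connected subgraph is \emph{balanced} if it has no dilated vertex and each of its cycles has an even number of negative edges. For $S\subseteq V$, the \emph{cut} $\delta(S)$ is the set of edges between $S$ and $V\setminus S$. We call it a \emph{Friedman--Smith cut} if both $S$ and $V\setminus S$ induce connected unbalanced subgraphs.

A \emph{gate} is a pair $(C,a)$, where $C$ is a Friedman--Smith cut and $a$ is an arc of an edge of $C$. A \emph{rule} is an arc or a gate. An integer flow $\lambda$ \emph{obeys}
\begin{itemize}
\item the arc $a$ if $\lambda_a\in\{0,1\}$;
\item the gate $(C,a)$ if $\lambda|_C=a+b$ for some arc $b$ of an edge of $C$.
\end{itemize}
Here $b=\bar a$ and $b=a$ are allowed. Thus a flow obeys a gate if it avoids $C$, or if it crosses $C$ exactly twice and at least once along $a$. To each rule $p$ we attach two vectors of $\Z^E$:
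\[
\chi_p=\one_{\{e\}},\quad w_p=a\quad\text{if $p=a=\pm e$};\qquad\qquad
\chi_p=\one_C,\quad w_p=2a\quad\text{if $p=(C,a)$}.
\]
We say that $p$ \emph{covers} the edges in the support of $\chi_p$.

A \emph{gated orientation} is a set $D$ of rules which together cover $E$. Let $X(D)$ be the set of integer flows which obey all the rules in $D$. Their entries lie in $\{0,\pm1,\pm2\}$. We call $D$ \emph{strongly connected} if each rule outside $D$ is broken by some flow in $X(D)$. This notion does not involve $\ell$. Proposition~\ref{prop:linear} gives an equivalent form of it which does not involve integer flows either.

An \emph{$\ell$-partition} is a family $t=(t_p)$ of non-negative reals, indexed by the rules, such that $\sum_pt_p\chi_p=\ell$. It determines a point $y(t)\in H$ by
\[
2\langle y(t),x\rangle=\sum_pt_p\,w_p\cdot x\qquad\text{for all }x\in H.
\]
Let $\SC_\ell$ be the set of strongly connected gated orientations which are the support of an $\ell$-partition, ordered by inclusion. For a face $F$, let $\phi(F)$ be the set of rules obeyed by all the flows in $X(F)$. We can now state our main result.

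\begin{theorem}\label{thm:main}
For every signed graph and every $\ell$, the map $\phi$ is an isomorphism of posets from $\FP_\ell$ to $\SC_\ell$. The face corresponding to $D$ is
\[
\{\,y(t)\mid t\text{ is an $\ell$-partition with }\supp(t)\subseteq D\,\},
\]
and its codimension is the rank of $X(D)$.
\end{theorem}

An ordinary graph has no gates. If we regard an edge as deleted when both of its arcs are in $D$, then $D$ is an orientation of a subgraph. It is strongly connected when each of its edges lies on a directed cycle, and it is always the support of an $\ell$-partition. So in this case Theorem~\ref{thm:main} is the theorem of Amini~\cite{Ami}, conjectured by Caporaso and Viviani~\cite{CV}. Dancso and Lim~\cite{DL} extended that theorem to regular matroids, and this is the most general earlier version that we know. In these results $V_O$ is a zonotope whose face poset is independent of the lengths.

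Both properties fail for signed graphs. For instance, two dilated vertices joined by four edges of equal length give the root lattice $D_4$, whose Voronoi cell is the $24$-cell. Its vertices correspond to the $16$ orientations of the graph and to the $8$ single gates. A single gate supports no $\ell$-partition when the lengths are not all equal.

\subsection{Range of validity}
Let now $\Lambda$ be any subgroup of $\Z^E$, with span $H$. Call $C\subseteq E$ \emph{even} if $\lambda(C)$ is even for all $\lambda\in\Lambda$. The cuts of a signed graph are even, because $\lambda(\delta(S))\equiv(\partial\lambda)(S)$ modulo $2$. All the definitions above make sense with any family $\C$ of even sets in place of the Friedman--Smith cuts.

Let $R$ be a finite multiset of arcs. We write $a_r$ for the arc of which $r\in R$ is a copy, $R_C$ for the set of copies of arcs of edges in $C$, and $x(\eta)=\sum_r\eta_ra_r$ for $\eta\in\R^R$. Let $K_R$ be the cone generated by the vectors $\eta\in\{0,1\}^R$ with $x(\eta)\in\Lambda$. By parity, $K_R$ is contained in
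\[
K'_R=\{\,\eta\in\R^R_{\ge0}\mid x(\eta)\in H,\ \text{ and }\ \eta(R_C)\ge2\eta_r\ \text{ for all }C\in\C,\ r\in R_C\,\}.
\]
Extending the terminology of Seymour~\cite{Sey}, we say that $(\Lambda,\C)$ has the \emph{sums of circuits property} if $K_R=K'_R$ for every $R$.

\begin{theorem}\label{thm:range}
Let $\Lambda$ be a subgroup of $\Z^E$, and let $\C$ be a family of even sets closed under symmetric difference. Then $\phi$ is an isomorphism from $\FP_\ell$ to $\SC_\ell$ for every $\ell$ if and only if $(\Lambda,\C)$ has the sums of circuits property.
\end{theorem}

Here are three instances.
\begin{itemize}
\item Let $\Lambda$ be the integer kernel of a totally unimodular matrix. The polytope $\{\eta\in[0,1]^R\mid x(\eta)\in H\}$ is integral, so the property holds with $\C=\{\emptyset\}$. This gives the theorem of~\cite{DL}.
\item Let $\Lambda$ consist of the vectors which reduce modulo $2$ to a cycle of a binary matroid $M$, and let $\C$ be the cocycle space. By~\cite{Sey}, the circuits of a binary matroid generate the cone given by the cocycle inequalities if and only if it has no minor $F_7^*$, $M^*(K_5)$ or $R_{10}$. Parallel extensions create no such minor. So the description of the faces holds for all $\ell$ exactly when $M$ has none of these minors.
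\item The bound two on the norms of the columns cannot be raised. For the kernel of the matrix $(3,\,-1)$ and $R=\{e_1,e_2,e_2\}$, we have $K_R=\{0\}$, while $(2,3,3)\in K'_R$ for every choice of $\C$.
\end{itemize}

Amini's theorem is the combinatorial counterpart of the fact that the Torelli map extends to the second Voronoi compactification. The Prym map does not extend. Its indeterminacy locus was found in~\cite{ABH,Vol}. It was resolved up to codimension four in~\cite{CGHL}, and in genus four by Zakharov~\cite{Zak}, whose introduction lists the other known cases. In Section~\ref{sec:quotient} we deduce from Theorem~\ref{thm:main} the minimal toroidal resolution in every genus.

The external input to Theorem~\ref{thm:main} is the matching theorem of Edmonds and Johnson~\cite{EJ}. We also borrow two standard devices from combinatorial optimization~\cite{Sch}: a convex cost is modelled by parallel edges, and two cuts in a dual solution are traded for their symmetric difference, as is done for $T$-joins.

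\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Unless we say otherwise, $\Lambda$ is any subgroup of $\Z^E$, and the gates are taken on a family $\C$ of even sets. For a rule $p$ put $f_p(x)=\sum_e(\chi_p)_e\,x_e^2-w_p\cdot x$, so that
\[
f_a(x)=x_a(x_a-1),\qquad f_{(C,a)}(x)=\bigl\|\,x|_C-a\,\bigr\|_2^2-1 .
\]
If $\lambda\in\Lambda$, then $\lambda|_C-a$ has odd coordinate sum and so is not zero. Hence $f_p(\lambda)\ge0$, with equality if and only if $\lambda$ obeys $p$.

For $y\in H$ put $f_y(x)=q(x)-2\langle y,x\rangle$. Then $y\in V_O$ if and only if $f_y\ge0$ on $\Lambda$, and in that case we write $X(y)$ for the set of zeros of $f_y$ in $\Lambda$. These zeros index the defining inequalities of $V_O$ which are tight at $y$. Therefore, if $y$ is in the relative interior of a face $F$, then
\begin{equation}\label{eq:faces}
X(F)=X(y),\qquad F=\{y'\in V_O\mid X(y')\supseteq X(F)\},\qquad \operatorname{codim}F=\operatorname{rank}X(F).
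\end{equation}
For an $\ell$-partition $t$ we have $f_{y(t)}=\sum_pt_pf_p$ on $H$. It follows that
\begin{equation}\label{eq:partition}
y(t)\in V_O\qquad\text{and}\qquad X(y(t))=X(\supp(t)).
\end{equation}
Call $\C$ \emph{sufficient} if, for every $\ell$, every point of $V_O$ has the form $y(t)$. We first show that the Friedman--Smith cuts are sufficient, and then read off the faces.

\subsection{Description of the points of $V_O$}

\begin{proposition}\label{prop:sufficient}
If $\C$ is closed under symmetric difference and $(\Lambda,\C)$ has the sums of circuits property, then $\C$ is sufficient.
\end{proposition}

\begin{proof}
Let $y\in V_O$, and choose $Y\in\R^E$ with $Y\cdot x=2\langle y,x\rangle$ on $H$. Let $R$ consist of two copies $a',a''$ of every arc $a$. Define $c\in\R^R$ by
\[
c_{a'}=\ell_e-Y_a,\qquad c_{a''}=3\ell_e-Y_a\qquad(a=\pm e).
\]
Let $\eta\in\{0,1\}^R$ be such that $x=x(\eta)\in\Lambda$. If $x_a=1$ then $\eta$ uses at least one copy of $a$, and if $x_a=2$ it uses both. Hence $c\cdot\eta\ge f_y(x)\ge0$. Thus $c$ is non-negative on $K_R=K'_R$.

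For $C\in\C$ and $r\in R_C$ put $b_{C,r}=\one_{R_C}-2\,\one_{\{r\}}$. By Farkas' lemma, after adding to $Y$ a linear form which vanishes on $H$, there are reals $t_{C,r}\ge0$ such that
\begin{equation}\label{eq:farkas}
c\ \ge\ \sum_{C,r}t_{C,r}\,b_{C,r}\qquad\text{in every coordinate.}
\end{equation}
Fix this $Y$, and choose the $t_{C,r}$ with the smallest possible sum. If $t_{C,r}>0$, we call $(C,r)$ an \emph{active pair} with \emph{root} $r$.

We claim that if $(C,r)$ and $(C',s)$ are active and $s\in R_C$, then $r=s$. Suppose $r\ne s$. We have $s\in R_{C\cap C'}$ and
\[
b_{C,r}+b_{C',s}=\one_{R_{C\triangle C'}}+2\,\one_{R_{C\cap C'}}-2\,\one_{\{r,s\}}.
\]
This vector is non-negative if $r\in R_{C\cap C'}$, and it is at least $b_{C\triangle C',r}$ otherwise. Decrease $t_{C,r}$ and $t_{C',s}$ by a small $\epsilon>0$, and in the second case increase $t_{C\triangle C',r}$ by $\epsilon$. This preserves~\eqref{eq:farkas} and lowers the sum, which proves the claim.

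Now fix an edge $e$, and let $\tau_e$ be the sum of the $t_{C,r}$ with $e\in C$. We define $t_a$ for the two arcs $a$ of $e$.

\emph{Case 1: no active pair has its root in $R_{\{e\}}$.} Then~\eqref{eq:farkas} gives $\ell_e-Y_a\ge\tau_e$ for both arcs. So both numbers $t_a=(\ell_e-\tau_e+Y_a)/2$ are non-negative. They satisfy $t_a+t_{\bar a}+\tau_e=\ell_e$ and $t_a-t_{\bar a}=Y_a$.

\emph{Case 2: some active pair $(C,r)$ has its root in $R_{\{e\}}$.} By the claim, every active pair whose set contains $e$ has root $r$. So~\eqref{eq:farkas} says that $c_r\ge-\tau_e$, and that $c_s\ge\tau_e>0$ for the three other $s\in R_{\{e\}}$. Decreasing $t_{C,r}$ increases the right side of~\eqref{eq:farkas} only in the coordinate $r$, so minimality gives $c_r=-\tau_e$. Since $c_{a'}\le c_{a''}$ for each arc, we must have $r=a'$ for an arc $a$ of $e$. Hence $Y_a=\ell_e+\tau_e$, and the inequality $c_{a''}\ge\tau_e$ becomes $\tau_e\le\ell_e$. Put $t_a=\ell_e-\tau_e\ge0$ and $t_{\bar a}=0$. Then $t_a+\tau_e=\ell_e$ and $t_a+2\tau_e=Y_a$.

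Every active root has the form $a'$. Give each gate $(C,a)$ the weight $t_{C,a'}$. The identities in the two cases say that $\sum_pt_p\chi_p=\ell$ and $\sum_pt_pw_p=Y$. So $t$ is an $\ell$-partition and $y=y(t)$.
\end{proof}

\subsection{The case of a signed graph}
We use the following case of the theorem of Edmonds and Johnson~\cite{EJ}; see also~\cite[Chapter~36]{Sch}. \emph{For a signed graph $(V,E)$, connected or not, the convex hull of the vectors $\eta\in\{0,1\}^E$ with $\partial\eta=0$ is the set of $\eta\in[0,1]^E$ such that $\partial\eta=0$ and}
\begin{equation}\label{eq:blossom}
\sum_{e\in\delta(S)\setminus J}\eta_e+\sum_{e\in J}(1-\eta_e)\ge1\qquad\textit{for all $S\subseteq V$ and $J\subseteq\delta(S)$ with $|J|$ odd.}
\end{equation}

\begin{lemma}\label{lem:circuits}
The lattice of integer flows of a signed graph, with the family of all cuts, has the sums of circuits property.
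\end{lemma}

\begin{proof}
Given $R$, form a signed graph on $V$ as follows. For each $r\in R$ take a copy of the corresponding edge, with boundary $\partial a_r$. At each dilated vertex $v$ add two loops, with boundaries $2(v)$ and $-2(v)$. The cut of $S$ in this graph is $R_{\delta(S)}$.

Let $\eta\in K'_R$. As $\partial x(\eta)$ is supported on the dilated vertices, $\eta$ extends over the new loops to a non-negative vector with zero boundary. After scaling, its entries are at most $1/2$. Then~\eqref{eq:blossom} holds for $|J|\ge3$, and for $|J|=1$ it is one of the inequalities defining $K'_R$. So the extended vector is a convex combination of $\{0,1\}$-vectors with zero boundary. The restriction $\eta'$ of such a vector to $R$ satisfies $x(\eta')\in\Lambda$. Hence $\eta\in K_R$.
\end{proof}

\begin{lemma}\label{lem:FS}
The Friedman--Smith cuts of a signed graph form a sufficient family.
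\end{lemma}

\begin{proof}
By Proposition~\ref{prop:sufficient} and Lemma~\ref{lem:circuits}, the family of all cuts is sufficient. Let $C$ be a cut and let $a$ be an arc of an edge $e_0\in C$. It is enough to write $(\one_C,2a)$ as a non-negative combination of the pairs $(\chi_p,w_p)$ of arcs and of Friedman--Smith gates, where the second components are regarded as linear forms on $H$.

The cut $C$ is a disjoint union of cuts with two connected sides. For any edge $e$, the pair $(\one_{\{e\}},0)$ is the average of the pairs of its two arcs. So we may assume that $C=\delta(S)$ has two connected sides. If it is not a Friedman--Smith cut, we may assume that $S$ induces a balanced subgraph.

There is then a vector $\pi$, equal to $\pm1$ on $S$ and to $0$ elsewhere, such that $\pi\cdot\partial e=0$ for every edge $e$ inside $S$. The form $x\mapsto\pi\cdot\partial x$ vanishes on $H$, because $S$ has no dilated vertex. It is given by a vector $\sum_{e\in C}b_e$, where $b_e$ is an arc of $e$. Replacing $\pi$ by $-\pi$ if necessary, we have $b_{e_0}=\bar a$. Thus $2a$ agrees on $H$ with $a+\sum_{e\ne e_0}b_e$, which is a sum of one arc of each edge of $C$.
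\end{proof}

\subsection{The map $\phi$ from $\FP_\ell$ to $\SC_\ell$}
In this subsection $\C$ is any sufficient family.

\begin{lemma}\label{lem:key}
Let $y$ be in the relative interior of a face $F$. Every $\ell$-partition $t$ with $y(t)=y$ has $\supp(t)\subseteq\phi(F)$, and equality holds for one of them.
\end{lemma}

\begin{proof}
The inclusion follows from~\eqref{eq:faces} and~\eqref{eq:partition}. Let $p\in\phi(F)$. Both $f_p$ and $f_y$ vanish on $X(y)$. On $\Lambda\setminus X(y)$ the function $f_y$ is positive, and $f_p/f_y$ is bounded because $q$ is positive definite. So for a small $\epsilon>0$ we have $f_y-\epsilon f_p\ge0$ on $\Lambda$, and the lengths $\ell'=\ell-\epsilon\chi_p$ are positive.

With respect to $\ell'$, the function $f_y-\epsilon f_p$ is thus of the form $f_{y'}$, with $y'$ in the Voronoi cell of $O$. By sufficiency $y'$ comes from an $\ell'$-partition. Adding $\epsilon$ to its coordinate $p$, we obtain an $\ell$-partition $t$ with $y(t)=y$ and $t_p>0$. The average of these partitions over $p\in\phi(F)$ has support $\phi(F)$.
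\end{proof}

\begin{proposition}\label{prop:iso}
The conclusions of Theorem~\ref{thm:main} hold for every sufficient family $\C$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:key}, $\phi(F)$ is the support of an $\ell$-partition, and~\eqref{eq:partition} gives
\begin{equation}\label{eq:closed}
X(\phi(F))=X(F).
\end{equation}
Hence every rule outside $\phi(F)$ is broken by a flow in $X(\phi(F))$, and $\phi(F)\in\SC_\ell$. By~\eqref{eq:faces} and~\eqref{eq:closed},
\[
F_1\subseteq F_2\iff X(F_1)\supseteq X(F_2)\iff\phi(F_1)\subseteq\phi(F_2).
\]
To prove surjectivity, let $D\in\SC_\ell$ be the support of the $\ell$-partition $t$, and let $F$ be the face which contains $y(t)$ in its relative interior. Then $X(F)=X(D)$. Since $D$ is strongly connected, $\phi(F)=D$.

If $\supp(t)\subseteq\phi(F)$, then $X(y(t))\supseteq X(F)$, so $y(t)\in F$. Conversely, every point of $F$ is of the form $y(t)$, and then every flow in $X(F)$ obeys the rules in $\supp(t)$. This gives the description of $F$. Its codimension is given by~\eqref{eq:faces} and~\eqref{eq:closed}.
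\end{proof}

Lemma~\ref{lem:FS} and Proposition~\ref{prop:iso} together prove Theorem~\ref{thm:main}.

\subsection{Strong connectivity and neighbouring cells}
We record two complements for signed graphs. An orientation of an ordinary graph is strongly connected exactly when it carries a positive real flow. This criterion extends as follows.

\begin{proposition}\label{prop:linear}
A gated orientation $D$ is strongly connected if and only if there are $x\in H$ and $u\in\R^E$ such that
\[
u_e\ge x_a\ \text{ for every arc }a=\pm e,\qquad u(C)\ge2x_a\ \text{ for every gate }(C,a),
\]
with equality exactly for the rules in $D$.
\end{proposition}

\begin{proof}
The slack of the inequality of the rule $p$ is $s_p=\chi_p\cdot u-w_p\cdot x$. If $D$ is strongly connected, take $x=\sum\lambda$ and $u_e=\sum\lambda_e^2$, with sums over $\lambda\in X(D)$. Then $s_p=\sum f_p(\lambda)$ is non-negative, and vanishes exactly for $p\in D$.

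Conversely, let $x$ and $u$ be given. Put $\ell=\sum_{p\in D}\chi_p$ and $y=y(\one_D)$, so that $X(y)=X(D)$. For every $\ell$-partition $t$ with $y(t)=y$ we have $\sum_pt_ps_p=\ell\cdot u-2\langle y,x\rangle$. Taking $t=\one_D$ shows that this number is zero. So all these partitions are supported in $D$. By Lemma~\ref{lem:key}, every rule obeyed by all of $X(D)$ belongs to $D$.
\end{proof}

For an ordinary graph, $V_\lambda$ meets $V_O$ exactly when $\lambda$ has entries in $\{0,\pm1\}$~\cite{Ami}. In general, put $E_i=\{e\in E\mid |\lambda_e|=i\}$.

\begin{proposition}
The cell $V_\lambda$ meets $V_O$ if and only if $E=E_0\cup E_1\cup E_2$ and $\ell(Z\cap E_2)\le\ell(Z\cap E_0)$ for the edge set $Z$ of every cycle of $G$.
\end{proposition}

\begin{proof}
If $y(t)\in V_\lambda$, then $\lambda$ obeys the rules in $\supp(t)$, so $|\lambda_e|\le2$ for all $e$. A rule in $\supp(t)$ which covers an edge $e\in E_2$ is a gate $(C,a)$ with $C\setminus\{e\}\subseteq E_0$. A cycle through $e$ contains a second edge of $C$. Summing the weights of these gates over $e\in Z\cap E_2$ gives the inequality.

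Conversely, let $\mu\in\Lambda$. The set $Z$ of edges on which $\mu$ is odd is a disjoint union of cycles. The vector $\lambda-2\mu$ is odd on $E_1$, and is congruent to $2$ modulo $4$ on $E_2\setminus Z$ and on $E_0\cap Z$. Hence
\[
q(\lambda-2\mu)-q(\lambda)\ge4\ell(Z\cap E_0)-4\ell(Z\cap E_2)\ge0.
\]
This shows that $\lambda/2\in V_O\cap V_\lambda$.
\end{proof}

\section{Proof of Theorem~\ref{thm:range}}

One implication follows from Propositions~\ref{prop:sufficient} and~\ref{prop:iso}. For the other, assume that $\phi$ is an isomorphism from $\FP_\ell$ to $\SC_\ell$ for every $\ell$.

\begin{lemma}\label{lem:degenerate}
The family $\C$ is sufficient. Moreover, let $\ell\in\R_{\ge0}^E$ and $Y\in\R^E$ be such that $f(x)=\sum_e\ell_ex_e^2-Y\cdot x$ is non-negative on $\Lambda$. Then $f=\sum_pt_pf_p$ on $H$, for some $t\ge0$ with $\sum_pt_p\chi_p=\ell$.
\end{lemma}

\begin{proof}
Take positive lengths and a vertex $y$ of $V_O$. Then $\phi(\{y\})$ is the support of a partition $t$, and $X(y(t))\supseteq X(y)$ by~\eqref{eq:partition}. So $y(t)=y$ by~\eqref{eq:faces}. By convexity, $\C$ is sufficient.

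Let now $\ell$ and $Y$ be as in the statement. For every $\epsilon>0$, sufficiency shows that $(\ell+\epsilon\one_E,Y)$ lies in the cone generated by the pairs $(\chi_p,w_p)$ in $\R^E\times H^*$. This cone is finitely generated and hence closed, so it contains $(\ell,Y)$.
\end{proof}

A sum of vectors is \emph{conformal} if no two summands have opposite signs in any coordinate.

\begin{lemma}\label{lem:conformal}
Every $\lambda\in\Lambda$ is a conformal sum of elements of $\Lambda\cap[-2,2]^E$.
\end{lemma}

\begin{proof}
Suppose that $\lambda\notin[-2,2]^E$. Put $\ell_e=1$ if $|\lambda_e|\ge2$, and give the other edges a common very large length. Let $\mu$ be a shortest vector in $\lambda+2\Lambda$. On the long edges $|\mu_e|\ge|\lambda_e|$ by parity, and $q(\mu)\le q(\lambda)$ forces equality.

The choice of $\mu$ gives $\mu/2\in V_O$ and $\mu\in X(\mu/2)$. By sufficiency, every edge is covered by a rule which $\mu$ obeys, so $\mu\in[-2,2]^E$. Thus $|\mu_e|\le|\lambda_e|$ for all $e$, and $\mu\neq\pm\lambda$. Therefore $\lambda$ is the conformal sum of the non-zero lattice vectors $(\lambda+\mu)/2$ and $(\lambda-\mu)/2$. We conclude by induction on $\sum_e|\lambda_e|$.
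\end{proof}

We now prove that $K_R=K'_R$. Removing an element from $R$ intersects both cones with a coordinate hyperplane. So we may assume that $R$ has exactly $N\ge2$ copies of each arc. Then $K_R$ spans the space $\{\eta\mid x(\eta)\in H\}$. Indeed, it contains the vectors $\one_{\{r,s\}}$ with $a_s=\bar a_r$, which span the kernel of $\eta\mapsto x(\eta)$, and its image spans $H$ by Lemma~\ref{lem:conformal}. The same vectors $\one_{\{r,s\}}$ show that none of the inequalities defining $K'_R$ is an equality on all of $K_R$. The next lemma therefore shows that these inequalities define all the facets of $K_R$, and finishes the proof.

\begin{lemma}
Let $\Phi$ be a facet of $K_R$ which lies in no coordinate hyperplane. There are $C\in\C$ and $r\in R_C$ such that $\eta(R_C)=2\eta_r$ on $\Phi$.
\end{lemma}

\begin{proof}
Let $c\cdot\eta\ge0$ define $\Phi$. Call $\eta\in\{0,1\}^R$ \emph{tight} if $x(\eta)\in\Lambda$ and $c\cdot\eta=0$, and put $X=\{x(\eta)\mid\eta\text{ tight}\}$. The tight vectors generate $\Phi$ and include $0$. So each coordinate takes both values $0$ and $1$ on them.

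\emph{Step 1: a convex function.} Fix an edge $e$. If $r$ is a copy of $e$, put $s_r=c_r$ and say that $\eta$ \emph{selects} $r$ when $\eta_r=1$. If $r$ is a copy of $-e$, put $s_r=-c_r$ and say that $\eta$ selects $r$ when $\eta_r=0$. Then $\eta$ selects $N+x(\eta)_e$ elements of $R_{\{e\}}$. The contribution of $R_{\{e\}}$ to $c\cdot\eta$ is a constant plus the sum of the selected $s_r$.

For an integer $k\in[-N,N]$, let $g_e(k)$ be the least value of this contribution subject to $x(\eta)_e=k$. The function $g_e$ is convex, since its slopes are the $s_r$ in increasing order. Because $c\ge0$ on $K_R$, we have $g_e(0)=0$, and $g(x)=\sum_eg_e(x_e)$ is non-negative on $\Lambda\cap[-N,N]^E$. Consequently $g$ vanishes on $X$, and on each edge a tight vector selects elements with the smallest possible values $s_r$.

\emph{Step 2: each $g_e$ has at most one break point.} Suppose that $g_e$ is not linear. Some tight vector selects an element with the largest $s_r$, and some tight vector omits an element with the smallest $s_r$. They give $x^+,x^-\in X$ with $x^-_e<k<x^+_e$ for every break point $k$ of $g_e$.

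Let $x,x'\in X$ satisfy $x'_e<k<x_e$ for a break point $k$. We claim that $x_e-x'_e=2$. Otherwise Lemma~\ref{lem:conformal} gives a conformal summand $\mu\in\Lambda$ of $x-x'$ with $0<\mu_e<x_e-x'_e$. Convexity in each coordinate gives
\[
g(x'+\mu)+g(x-\mu)<g(x')+g(x)=0,
\]
where the inequality is strict because $g_e$ is not affine on $[x'_e,x_e]$. This contradicts Step~1.

It follows that $g_e$ has a unique break point $z_e$, that $x^\pm_e=z_e\pm1$, and that $|x_e-z_e|\le1$ for all $x\in X$. In particular $|z_e|\le1$. If $g_e$ is linear, put $z_e=0$. In both cases
\[
g_e(k)=\ell_e\bigl(|k-z_e|-|z_e|\bigr)+m_ek
\]
for some $\ell_e\ge0$ and $m_e\in\R$, and $\ell_e>0$ exactly when there is a break point.

\emph{Step 3: a quadratic function.} Extend $g$ to $\Z^E$ by the last formula. By convexity $g$ is superadditive on conformal sums, so $g\ge0$ on $\Lambda$ by Lemma~\ref{lem:conformal}. If $\ell$ were zero, the linear form $m$ would vanish on $\Lambda$, and $c\cdot\eta=m\cdot x(\eta)$ would vanish on $K_R$. Hence $\ell\ne0$. The function
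\[
f(x)=\sum_e\ell_e\bigl((x_e-z_e)^2-z_e^2\bigr)+m\cdot x
\]
satisfies $f\ge g\ge0$ on $\Lambda$, and $f=g=0$ on $X$. By Lemma~\ref{lem:degenerate}, there is a rule $p$ which is obeyed by all of $X$ and covers only edges with $\ell_e>0$. On each such edge, both values $z_e\pm1$ occur in $X$. So $p$ is not an arc. It is a gate $(C,a)$, and $z|_C=a$.

Let $\eta^0\in\{0,1\}^{R_C}$ select, on each $e\in C$, the $N+z_e$ elements with the smaller of the two slopes. By Step~1, a tight vector $\eta$ differs from $\eta^0$ in exactly $|x(\eta)_e-z_e|$ coordinates of $R_{\{e\}}$. Since $x(\eta)$ obeys $(C,a)$, it differs from $\eta^0$ in exactly one coordinate of $R_C$. Taking $\eta=0$ shows that $\eta^0=\one_{\{r\}}$ for some $r\in R_C$. For any tight $\eta$ we then get $\eta(R_C)-2\eta_r+1=1$, as required.
\end{proof}

\section{Quotient posets and the Prym map}\label{sec:quotient}

We return to a signed graph $G$ and its Friedman--Smith cuts.

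\subsection{Quotient posets $\overline{\FP}_\ell$ and $\overline{\SC}_\ell$}
Let $\overline{\FP}_\ell$ be the poset of faces of the Voronoi diagram modulo translation by $\Lambda$. If a flow $\lambda$ obeys a rule $p$, we define the \emph{reversal} $p^\lambda$ of $p$ along $\lambda$ as follows. An arc $a$ is unchanged if $\lambda_a=0$, and becomes $\bar a$ if $\lambda_a=1$. A gate $(C,a)$ with $\lambda|_C=a+b$ becomes $(C,\bar b)$. Let $\overline{\SC}_\ell$ be obtained from $\SC_\ell$ by identifying $D$ with $D^\lambda=\{p^\lambda\mid p\in D\}$ for every $\lambda\in X(D)$. For an ordinary graph this is the reversal of an Eulerian subgraph, and the next statement is the second theorem of~\cite{Ami}.

\begin{theorem}
The map $\phi$ induces an isomorphism from $\overline{\FP}_\ell$ to $\overline{\SC}_\ell$.
\end{theorem}

\begin{proof}
For $F\in\FP_\ell$, the translate $F-\lambda$ is a face of $V_O$ if and only if $\lambda\in X(F)=X(\phi(F))$. In that case $X(F-\lambda)=X(F)-\lambda$. The map $p\mapsto p^\lambda$ is a bijection from the rules obeyed by $\lambda$ to those obeyed by $-\lambda$, and $f_{p^\lambda}(x)=f_p(x+\lambda)$. Hence $\phi(F-\lambda)=\phi(F)^\lambda$. So the isomorphism $\phi$ carries one set of identifications to the other.
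\end{proof}

\subsection{Resolution of the Prym map}\label{sec:prym}
Let $\overline R_g$ be the moduli space of admissible double covers of curves of genus $g$, and consider the Prym map $\overline R_g\dashrightarrow\overline A{}^{V}_{g-1}$ to the second Voronoi compactification. We recall its local description from~\cite{CGHL} and~\cite[Section~3.3]{Zak}.

A boundary stratum is indexed by a graph $\widetilde G$ with an involution $\iota$ and quotient $G=(V,E)$. Choose an oriented lift $\tilde e$ of each edge $e$. Monodromy sends $\ell\in\R^E_{\ge0}$ to the quadratic form $\sum_e\ell_e(\tilde e^\vee-\iota\tilde e^\vee)^2$ on $(1-\iota)H_1(\widetilde G,\Z)$. A rational subdivision of $\R^E_{\ge0}$ resolves the Prym map along the stratum if and only if each of its cones maps into a second Voronoi cone. The minimal toroidal resolution is given by the pull-backs of the second Voronoi fan to these orthants. Edges fixed by $\iota$ contribute the zero form, so their coordinates are not subdivided, and we contract them.

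Declare a vertex of $G$ dilated if its lift is fixed by $\iota$, and choose a lift $\tilde v$ of every other vertex $v$. Give the head of $e$ the sign $+$ and its tail the sign $-$. Then change the sign of each end for which the corresponding end of $\tilde e$ is at a vertex $\iota\tilde v\ne\tilde v$. This makes $G$ a signed graph. Its Friedman--Smith cuts are those for which both sides have connected preimage.

For a chain $\gamma$ on $\widetilde G$ put $\lambda_e=\gamma_{\tilde e}-\gamma_{\iota\tilde e}$. At a non-dilated vertex, $(\partial\lambda)_v$ is the difference of the values of the boundary of $\gamma$ at $\tilde v$ and $\iota\tilde v$. At a dilated vertex it has the parity of the boundary of $\gamma$. So $\lambda\in\Lambda$ when $\gamma$ is an integer cycle. Conversely, let $\lambda\in\Lambda$. Its odd edges form an Eulerian subgraph, so there is an ordinary integer cycle $h$ of $G$ with $h\equiv\lambda$ modulo $2$. Then $\gamma_{\tilde e}=(h_e+\lambda_e)/2$ and $\gamma_{\iota\tilde e}=(h_e-\lambda_e)/2$ define an integer cycle which gives $\lambda$. This identifies $(1-\iota)H_1(\widetilde G,\Z)$ with $\Lambda$, and the monodromy form with a constant multiple of $q$.

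For a strongly connected gated orientation $D$, let $\sigma_D\subseteq\R^E_{\ge0}$ be the cone generated by the vectors $\chi_p$ with $p\in D$. For $\ell\in\R^E_{>0}$, let $\sigma(\ell)$ be the intersection of the cones $\sigma_D$ which contain $\ell$.

\begin{theorem}\label{thm:prym}
For $\ell,\ell'\in\R_{>0}^E$, the Delaunay decomposition for $\ell$ refines the one for $\ell'$ if and only if $\ell'\in\sigma(\ell)$. In every genus and along every stratum, the minimal toroidal resolution of the Prym map is given by the cones $\sigma(\ell)$ and their faces.
\end{theorem}

\begin{proof}
Let $D$ be strongly connected. We claim that $X(D)$ lies in a Delaunay cell for $\ell$ if and only if $\ell\in\sigma_D$. Since $O\in X(D)$, Lemma~\ref{lem:FS} shows that the first condition means $X(D)\subseteq X(y(t))$ for some $\ell$-partition $t$. By~\eqref{eq:partition} and strong connectivity, this inclusion is equivalent to $\supp(t)\subseteq D$. This proves the claim.

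By Theorem~\ref{thm:main}, every Delaunay cell for $\ell$ through $O$ has a vertex set of the form $X(D)$ with $\ell\in\sigma_D$. If $\ell'\in\sigma(\ell)$, the claim places each of them in a cell for $\ell'$. Conversely, suppose that the first decomposition refines the second, and let $\ell\in\sigma_D$. Then $X(D)$ lies in a cell for $\ell$, hence in a cell for $\ell'$, and so $\ell'\in\sigma_D$.

The positive definite forms in the smallest closed second Voronoi cone containing $q$ are those whose Delaunay decomposition is refined by that of $q$. So the preimage of this cone agrees with $\sigma(\ell)$ on $\R^E_{>0}$. Both are closed convex subsets of $\R^E_{\ge0}$ containing $\ell$, so they are equal. Every maximal cone of the pull-back arises in this way.
\end{proof}

In particular, the Prym map is resolved along the stratum by any rational subdivision in which every cone generated by indicator vectors of edges and Friedman--Smith cuts is a union of cones. If no Friedman--Smith cut has two or more edges, then each $\sigma_D$ is the whole orthant, and we recover the regularity statement of~\cite{ABH,Vol}.

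\section{Concluding remarks}

We do not know a description by excluded minors of the lattices in Theorem~\ref{thm:range}. The sums of circuits property is closely related to the Edmonds--Johnson property of matrices~\cite{GS}, for which the conjectured list of excluded minors was recently shown to be incomplete~\cite{DP}.

\subsection*{Dependence on the lengths}
One might hope to replace the condition involving $\ell$-partitions by comparisons between the lengths of subgraphs. This is not possible.

\begin{proposition}
For every $k\ge1$ there is a signed graph with $4k+3$ edges such that the fan of Theorem~\ref{thm:prym} has a cone of codimension one whose primitive equation has a coefficient $\pm2^k$.
\end{proposition}

\begin{proof}
Let $G$ consist of a spanning tree $T$ and a set $W$ of further edges, none of them a loop, with all vertices dilated. For $e\in T$ let $C_e$ be the fundamental cut, which is a Friedman--Smith cut. Let $D_0$ consist of the arcs $e$ and the gates $(C_e,e)$ for $e\in T$. The set $D$ of all rules obeyed by $X(D_0)$ is a strongly connected gated orientation containing $D_0$.

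For $h\in W$, let $P_h$ be the path of $T$ between the ends of $h$. The two flows $\one_{P_h}\pm h$ belong to $X(D_0)$. If $\ell=\sum_{p\in D}t_p\chi_p$ and $Y=\sum_{p\in D}t_pw_p$, then $\sum_e\ell_ex_e^2-Y\cdot x$ vanishes at both flows. This gives $\ell_h=\sum_{e\in P_h}(Y_e-\ell_e)$. So $\sigma_D$ lies in the space
\[
L=\{\,\ell\in\R^E\mid\text{there is $d\in\R^T$ with $\ell_h=d(P_h)$ for all }h\in W\,\}.
\]
The vectors $\chi_p$ with $p\in D_0$ span $L$, and their sum is positive. Also $\sigma(\ell)\subseteq\sigma_D$ for every positive $\ell\in\sigma_D$. Hence some cone $\sigma(\ell)$ spans $L$.

Now build $T$ from an edge $u_0v_0$ by attaching two new vertices $u_i,v_i$ to $v_{i-1}$, for $i=1,\dots,k$. Let $W$ consist of new edges $h_0=u_0v_0$, $h_*=u_kv_k$, $h_i=u_{i-1}u_i$ and $h'_i=u_{i-1}v_i$, for $1\le i\le k$. Sums of $d$ along the paths of $T$ satisfy
\[
d(u_i,v_i)=d(u_{i-1},u_i)+d(u_{i-1},v_i)-2\,d(u_{i-1},v_{i-1}).
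\]
By induction on $i$, the $2k+1$ values $d(P_h)$ with $h\ne h_*$ determine the $2k+1$ coordinates of $d$. So $L$ is the hyperplane
\[
\ell_{h_*}=(-2)^k\ell_{h_0}+\sum_{i=1}^k(-2)^{k-i}\bigl(\ell_{h_i}+\ell_{h'_i}\bigr).\qedhere
\]
\end{proof}

\subsection*{Complexity of the covering number}
The \emph{covering number} $\cov(\Lambda)$ is the maximum of $q$ on $V_O$. Amini~\cite{Ami} suspected that computing it is NP-hard for ordinary graphs. For arbitrary lattices, Vallentin~\cite{Val} recently proved by a perturbation argument that the decision problem is $\Pi_2^{\mathrm P}$-complete. A perturbation also settles the case of graphs.

\begin{proposition}
Computing $\cov(\Lambda)$ is NP-hard for ordinary graphs with unit lengths.
\end{proposition}

\begin{proof}
Here Theorem~\ref{thm:main} gives the classical fact~\cite{OS} that $V_O$ is the orthogonal projection of the cube $[-\frac12,\frac12]^E$ to $H$. Fix a vertex $o$, and let $\Delta$ be the Laplacian matrix with the row and column of $o$ removed. For $s\in\{\pm1\}^E$, let $c$ be $\partial s$ with the coordinate $o$ removed. The projection of $s$ has squared norm $|E|-c\cdot\Delta^{-1}c$, so
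\[
4\,\cov(\Lambda)=|E|-m,\qquad\text{where }m=\min_s\ c\cdot\Delta^{-1}c .
\]
This minimum is the optimization problem posed in~\cite{Ami}.

Let $\Gamma$ be a simple graph with $n$ vertices and Laplacian $L$. The eigenvalues of $L$ lie in $[0,n]$. Take the least odd integer $M>n^3$. Form $G$ by doubling each edge of $\Gamma$ and joining each vertex to a new vertex $o$ by $M$ edges. Then $\Delta=MI+2L$. Every $c$ has odd entries, and every $c\in\{\pm1\}^n$ occurs: orient doubled edges oppositely, and split the $M$ edges at each vertex as evenly as possible.

If $c\notin\{\pm1\}^n$, then $c\cdot\Delta^{-1}c\ge(n+8)/(M+2n)>n/M$. If $c\in\{\pm1\}^n$ defines a cut of size $\kappa$ in $\Gamma$, then $c\cdot\Delta^{-1}c\le n/M$ and $c\cdot Lc=4\kappa$. Since $\Delta^{-1}=M^{-1}I-2M^{-2}L+4M^{-2}L^2\Delta^{-1}$, we get
\[
0\le c\cdot\Delta^{-1}c-\frac nM+\frac{8\kappa}{M^2}\le\frac{4n^3}{M^3}<\frac4{M^2}.
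\]
So the maximum size of a cut of $\Gamma$ is $\lceil(nM-mM^2)/8\rceil$. Computing this size is NP-hard~\cite{GJS}.
\end{proof}

\end{document}
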